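\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\def\MP{M_{\rm Pl}}
\def\aB{\alpha_{\rm B}}
\def\aH{\alpha_{\rm H}}
\def\G{\mathcal G}
\def\B{\mathcal B}

\begin{document}

\begin{center}
{\LARGE\bf Dark-Energy Instabilities from the Resonant Conversion\\[2mm] of Gravitational Waves in Screened Regions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that Vainshtein screening lowers by several orders of magnitude the gravitational-wave amplitude that destabilises dark energy. We consider the braiding operator $\aB$ with cubic Galileon interactions. Around a screened mass, sound is superluminal in the radial direction and subluminal in the angular ones, so a gravitational wave always crosses a surface where it is phase matched to a scalar wave. The scalar grows resonantly there, the self-interactions do not stop it, and the kinetic matrix of perturbations loses its Lorentzian signature. The known threshold $\beta>1$ on the reduced wave amplitude is replaced by $\beta\gtrsim 20/\sqrt{\omega r_V}$, where $r_V$ is the Vainshtein radius. Deep in the screened region of a mass $M$, a wave of strain $h$ causes the instability beyond the radius $1.75\,(G_NM/h^2\omega^3)^{1/4}$, which is independent of the dark-energy parameters. For sound speeds of order unity, below or above that of light, black-hole mergers trigger it around isolated stars throughout the Universe if $|\aB|\gtrsim5\times10^{-6}$. The same events previously gave $10^{-2}$. For the Sun, Galactic mergers lower the threshold to $3\times10^{-8}$. These results concern screened regions and leave the threshold in empty space unchanged.
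\end{abstract}

\section{Introduction}

Gravitational waves (GWs) test dark energy through their interactions as well as through their speed. Their decay into pairs of scalar quanta strongly constrains theories beyond Horndeski, but gives no useful limit on the braiding operator \cite{decay,resonant}. Creminelli, Tambalo, Vernizzi and Yingcharoenrat \cite{CTVY} obtained such a limit from stability. A GW modulates the gradient energy of the scalar by a fraction $\beta$, proportional to $\aB$ and to the time derivative of the strain. For a sound speed $c_s<1$ they found a gradient instability when $\beta>1$. Binary mergers reach this value at a generic point of the Universe for $|\aB|\gtrsim10^{-2}$. To our knowledge, this is still the standing bound from GW-induced instabilities.

That analysis uses a homogeneous background and leaves three questions open. It does not constrain smaller $\aB$. It does not treat $c_s>1$, and for $c_s=1$ it finds only a sign change of the time-time entry of the kinetic matrix, which is a frame-dependent property \cite{STV}. Finally, it argues that the large kinetic term inside screened regions suppresses the instability there.

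In this article we show that screened regions become unstable long before empty space does. On an anisotropic scalar background the GW sources the scalar linearly. Where the scalar and the GW have the same phase velocity, the response is enhanced by $\sqrt{\omega r}$, with $r$ the distance from the screened body. For a star and a wave in the LIGO band this factor is about $10^4$.

Some of the ingredients are known. The anisotropic sound speed of the Vainshtein solution was found in \cite{NR}. Linear scalar-tensor mixing on inhomogeneous backgrounds was studied in \cite{DFL,EZ,KAM,MZ}, with a view to its imprint on the GW. In particular, Ref.~\cite{DFL} concluded that this imprint is negligible in theories with luminal GWs, and we agree. Conversion at a level crossing is familiar from axion-photon mixing \cite{RS,Hook}. Large scalar waves, prescribed as initial data, are known to spoil the Cauchy problem on a screened background \cite{Brito}. What we add is that weak GWs produce such waves, that the process can be followed in a controlled way up to the loss of hyperbolicity, and that this gives a much stronger limit on $\aB$.

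We fix the notation in Sec.~\ref{sec:action}. In Sec.~\ref{sec:stab} we find an exact resonant solution, derive the instability criterion for a generic static background and evaluate it for a point mass. We apply it to binary mergers in Sec.~\ref{sec:pheno}, add the beyond-Horndeski operator in Sec.~\ref{sec:bh} and conclude in Sec.~\ref{sec:con}. Other cubic interactions are treated in App.~\ref{app:eta}, and the neglected terms in App.~\ref{app:corr}.

\section{The action}\label{sec:action}

Our starting point is the unitary-gauge action of \cite{CTVY}, with minimally coupled matter,
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{\MP^2}{2}R-\lambda-c\,g^{00}+\frac{m_2^4}{2}(\delta g^{00})^2-\frac{m_3^3}{2}\delta g^{00}\delta K-\frac{\tilde m_3^3}{8}(\delta g^{00})^2\delta K\right]+S_m\,.
\end{equation}
As in the main text of that paper, we take the cubic Galileon, $\tilde m_3^3=-m_3^3$. We define $\aB\equiv-m_3^3/(2\MP^2H)$. We denote by $\pi$ the Goldstone field, by $\alpha$ the normalisation of its kinetic term, and by $c_s$ its sound speed on the cosmological background.

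In Newtonian gauge and well inside the horizon, the canonical field $\pi_c=\sqrt\alpha\,\MP H\pi$ has the Lagrangian
\begin{equation}\label{Lag}
\mathscr L=-\frac12\bar\eta^{\mu\nu}\partial_\mu\pi_c\partial_\nu\pi_c-\frac{\Box\pi_c(\partial\pi_c)^2}{\Lambda_{\rm B}^3}+\Gamma^{ij}\partial_i\pi_c\partial_j\pi_c-\frac{\Lambda_{\rm B}^3}{2}\Gamma_{ij}^2\,\pi_c-\frac{\aB}{\sqrt\alpha\,\MP}\rho\,\pi_c\,,
\end{equation}
where
\begin{equation}
\bar\eta^{\mu\nu}={\rm diag}(-1,c_s^2,c_s^2,c_s^2)\,,\qquad
\Lambda_{\rm B}^3=\frac{\alpha^{3/2}}{\aB}H^2\MP\,,\qquad
\Gamma_{ij}=-\frac{\aB}{\alpha H}\dot\gamma_{ij}\,,
\end{equation}
and $\gamma_{ij}$ is the dimensionless transverse-traceless metric perturbation. The first four terms are derived in Secs.~2 and 3 of \cite{CTVY}. The last one comes from the coupling $-\rho\Phi$ to non-relativistic matter, since the constraints add $\aB H\pi$ to the potential $\Phi$.

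We take a GW of strain amplitude $h$ that travels along $\hat z$. With $u\equiv t-z$ and $\epsilon^+_{ij}={\rm diag}(1,-1,0)$,
\begin{equation}\label{beta}
\Gamma_{ij}=\frac{\beta c_s^2}{2}\cos(\omega u)\,\epsilon^+_{ij}\,,\qquad
\beta\equiv\frac{2|\aB|}{\alpha c_s^2}\,\frac{\omega h}{H}\,.
\end{equation}
This is the parameter $\beta$ of \cite{CTVY}, whose amplitude $h_0^+$ equals $h/\sqrt2$.

In terms of $\varphi\equiv\pi_c/\Lambda_{\rm B}^3$, the field equation is
\begin{equation}\label{eom}
\bar\eta^{\mu\nu}\partial_\mu\partial_\nu\varphi+2\left[(\Box\varphi)^2-(\partial_\mu\partial_\nu\varphi)^2\right]-2\Gamma^{ij}\partial_i\partial_j\varphi-\frac12\Gamma_{ij}^2=\frac{\aB^2\,\rho}{\alpha^2H^2\MP^2}\,.
\end{equation}
Short-wavelength perturbations of a solution have the Lagrangian $-\frac12\G^{\mu\nu}\partial_\mu\delta\pi_c\partial_\nu\delta\pi_c$, with
\begin{equation}\label{Gdef}
\G^{\mu\nu}=\bar\eta^{\mu\nu}+4\left(\eta^{\mu\nu}\Box\varphi-\partial^\mu\partial^\nu\varphi\right)-2\Gamma^{\mu\nu}\,.
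\end{equation}
In the notation of \cite{CTVY}, $\G^{\mu\nu}=-2Z^{\mu\nu}$. Indices are raised with the Minkowski metric.

\section{Classical solutions and stability of perturbations}\label{sec:stab}

Perturbations are healthy when $\G^{\mu\nu}$ has signature $(-,+,+,+)$. We will look for solutions on which $\det\G$ becomes positive. The identity
\begin{equation}
\det\left(\G^{0i}\G^{0j}-\G^{00}\G^{ij}\right)=-(\G^{00})^2\det\G
\end{equation}
then shows that some real wavevectors $\mathbf k$ have complex frequency, with a growth rate proportional to $|\mathbf k|$. This is a gradient instability in the sense of \cite{CTVY}, and no change of frame removes it \cite{STV}.

Let $\hat\varphi(\mathbf x)$ be a stable static solution without GWs. Its kinetic matrix has $\G_0^{0i}=0$ and
\begin{equation}\label{G0}
-\G_0^{00}\equiv D=1+4\nabla^2\hat\varphi>0\,,\qquad
\G_0^{ij}=(c_s^2+4\nabla^2\hat\varphi)\,\delta^{ij}-4\partial_i\partial_j\hat\varphi\,,
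\end{equation}
with $\G_0^{ij}$ positive definite. We write $\varphi=\hat\varphi+\psi(u,\mathbf x)$ and use $u$ and $\mathbf x$ as independent variables, with a prime for $\partial_u$. The second derivatives of $\psi$ become
\begin{equation}
\partial_\mu\partial_\nu\psi=w\,n_\mu n_\nu+n_\mu a_\nu+a_\mu n_\nu+b_{\mu\nu}\,,\qquad n_\mu\equiv\partial_\mu u=(1,0,0,-1)\,.
\end{equation}
Here $w\equiv\psi''$, $a_i\equiv\partial_i\psi'$ and $b_{ij}\equiv\partial_i\partial_j\psi$. Spatial derivatives of $\psi$ are taken at fixed $u$, and the time components of $a_\mu$ and $b_{\mu\nu}$ vanish. Since $n_\mu$ is null, one finds $\Box\psi=b_{kk}-2a_z$ and $(\partial_\mu\partial_\nu\psi)^2=2wb_{zz}+2a_z^2-4b_{zi}a_i+b_{ij}^2$. Without further approximation, eq.~\eqref{eom} reads
\begin{equation}\label{master}
\Delta\,w-2\G_0^{zi}a_i=\Sigma+\mathcal R\,,
\end{equation}
where
\begin{align}
\Delta&\equiv\G_0^{\mu\nu}n_\mu n_\nu=\G_0^{zz}-D\,,\qquad
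\Sigma\equiv2\Gamma^{ij}\partial_i\partial_j\hat\varphi=-\tfrac12\Gamma_{ij}\G_0^{ij}\,,\label{DeltaSigma}\\
\mathcal R&\equiv\tfrac12\Gamma_{ij}^2-(\G_0^{ij}-2\Gamma^{ij})b_{ij}-4a_z^2+4wb_{zz}-8(b_{zi}a_i-a_zb_{kk})-2(b_{kk}^2-b_{ij}^2)\,.\label{R}
\end{align}
For $\hat\varphi=0$ this reproduces the equations solved in Secs.~3.2 and 3.3 of \cite{CTVY}.

The detuning $\Delta$ vanishes where a scalar wave along $\hat z$ has the phase velocity of light. We call such points resonant. The source $\Sigma$ is linear in the GW and is absent on an isotropic background; we denote its amplitude by $\Sigma_0$. Notice that $\mathcal R$ contains neither $w^2$ nor $wa_i$. This is the familiar fact that Galileon interactions vanish on plane waves \cite{Burrage}, and it allows $w$ to become large while the equation stays linear.

The kinetic matrix, on the other hand, depends directly on $w$:
\begin{equation}\label{Gw}
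\G^{\mu\nu}=\G_0^{\mu\nu}-4w\,n^\mu n^\nu+\delta\G^{\mu\nu}\,,
\end{equation}
where $\delta\G$ is linear in $a_i$, $b_{ij}$ and $\Gamma_{ij}$. When $\delta\G$ is negligible, the formula for the determinant under a rank-one change gives
\begin{equation}\label{det}
\det\G=(1-4Nw)\det\G_0\,,\qquad N\equiv(\G_0^{-1})_{\mu\nu}n^\mu n^\nu=(\G_0^{-1})_{zz}-\frac1D\,.
\end{equation}
At a resonant point $D=\G_0^{zz}$. The Cauchy--Schwarz inequality then implies $N\geq0$, with equality only if $\hat z$ is a principal axis of $\G_0^{ij}$. Apart from this special case, the scalar is unstable as soon as $w>1/(4N)$.

For $w<-D/4$ one also has $\G^{00}>0$, which counts as a ghost in \cite{CTVY}. We will not use this condition, because a boost removes it. Indeed, at a resonant point the time function $\tau=t-Vz$ has $\G^{\tau\tau}=-(1-V)[D(1+V)+4w(1-V)]$, which is negative for $V$ slightly below one.

\subsection{Screening in the absence of GWs}\label{sec:static}

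We first recall the field of a point mass $M$ \cite{NR}. With $Y\equiv r^{-1}d\hat\varphi/dr$, eq.~\eqref{eom} integrates to $c_s^2Y+4Y^2=2\aB^2G_NM/(\alpha^2H^2r^3)$. The solution that decays at infinity is
\begin{equation}\label{q}
Y=\frac{c_s^2}{8}(q-1)\,,\qquad q\equiv\sqrt{1+\frac{r_V^3}{r^3}}\,,\qquad r_V^3\equiv\frac{32\,\aB^2\,G_NM}{\alpha^2c_s^4H^2}\,.
\end{equation}
Using $r\,dq/dr=-3(q^2-1)/(2q)$, the radial and angular eigenvalues of $\G_0^{ij}$ and the time component are
\begin{equation}\label{eig}
\G_r=c_s^2q\,,\qquad \G_\perp=c_s^2\,\frac{q^2+3}{4q}\,,\qquad D=1+\frac{3c_s^2(q-1)^2}{4q}\,.
\end{equation}
We say that a point is deeply screened when both $q\gg1$ and $\G_r\gg1$. The squared sound speeds $\G_r/D$ and $\G_\perp/D$ then tend to $4/3$ and $1/3$.

It is convenient to define
\begin{equation}\label{PQ}
P\equiv D-\G_\perp=1+\frac{c_s^2}{2}(q-3)\,,\qquad Q\equiv\G_r-D=c_s^2\,\frac{q^2+6q-3}{4q}-1\,.
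\end{equation}
If $\theta$ is the angle between $\mathbf x$ and $\hat z$, the detuning is
\begin{equation}\label{cone}
\Delta=(P+Q)\cos^2\theta-P\,.
\end{equation}
Both $P$ and $Q$ are positive for $q\geq\max(3,4/c_s^2)$. Therefore a resonant surface, $\cos^2\theta=P/(P+Q)$, exists for every $c_s$ and every direction of the GW. In the deeply screened region it is the cone $\cos^2\theta=2/3$.

\subsection{The effect of GWs, uniform background}\label{sec:exact}

The mechanism can be seen in an exact solution. Let $\hat\varphi$ be quadratic in $\mathbf x$, so that $\G_0$ is constant, and suppose that $\Delta=0$, $N>0$ and $\Sigma\neq0$. We orient the transverse axes so that $\G_0^{xz}>0$ and $\G_0^{yz}=0$, and try $\psi=xF(u)$. This is a variant of the ansatz used for $c_s=1$ in \cite{CTVY}.

Now $a_z=0$ and $b_{ij}=0$, so all the self-interactions in \eqref{R} vanish. The full non-linear equation is solved by
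\begin{equation}\label{exact}
F'(u)=-\frac{\Sigma+\frac12\Gamma_{ij}^2}{2\G_0^{xz}}\,,\qquad w=xF''(u)\,.
\end{equation}
The scalar wave vanishes on the plane $x=0$ and grows as it travels away from it.

The term $\delta\G$ in \eqref{Gw} is of order $\Gamma$ and does not depend on $x$. Hence $\det\G$ is exactly linear in $x$. For a weak GW it changes sign, during part of each cycle, beyond
\begin{equation}
x\simeq\frac{\G_0^{xz}}{2N\omega\Sigma_0}\,.
\end{equation}
On resonance, the self-interactions do nothing to limit the growth. In a real system the limit comes from the finite distance over which $\Delta$ stays small, and we turn to this next.

\subsection{The effect of GWs, generic background}\label{sec:layer}

Away from resonant points, eq.~\eqref{master} has the forced solution $w\simeq\Sigma/\Delta$. We want to continue it through a simple zero of $\Delta$. At a resonant point $\mathbf x_0$ we define
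\begin{equation}\label{kappa}
\kappa\equiv\G_0^{zi}\partial_i\Delta\neq0\,,\qquad L\equiv\frac{D^2}{\kappa}\,,\qquad \varepsilon\equiv(\omega|L|)^{-1/2}\,.
\end{equation}
We assume that the background varies on scales of order $|L|$. We expand in $\varepsilon\ll1$ with $\Gamma/D=O(\varepsilon)$, which will turn out to be the regime of the threshold.

Near $\mathbf x_0$ we set
\begin{equation}
\psi=\frac{D}{\omega^2}\,f(\omega u,\mathbf X)\,,\qquad \mathbf X\equiv\frac{\mathbf x-\mathbf x_0}{\varepsilon|L|}\,.
\end{equation}
Each spatial derivative costs a factor $\varepsilon$ relative to $\partial_u$. For $f$ and $\mathbf X$ of order one, therefore,
\begin{equation}\label{count}
w\sim D\,,\qquad a_i\sim\varepsilon D\,,\qquad b_{ij}\sim\varepsilon^2D\,,\qquad \Delta\sim\varepsilon D\,,\qquad \Sigma\sim\varepsilon D^2\,.
\end{equation}
The left-hand side of \eqref{master} and $\Sigma$ are of order $\varepsilon D^2$, while every term of $\mathcal R$ is of order $\varepsilon^2D^2$. Similarly, $\delta\G\sim\varepsilon D$. Thus the equation is linear at leading order, even though $\G^{\mu\nu}$ changes by order one.

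To the same accuracy, $\G_0^{zi}$ and $\Sigma_0$ are constant across the layer and $\Delta$ is linear in $\mathbf x$. The scalar wave travels along the rays $dx^i/ds=\G_0^{zi}/D$, which is its group velocity. Choosing $s=0$ on the resonant surface gives $\Delta=Ds/L$. Differentiating \eqref{master} with respect to $u$, we obtain
\begin{equation}\label{transport}
\frac{s}{L}\,w'-2\,\partial_sw=\frac{\Sigma'}{D}\,.
\end{equation}
The solution with no free scalar wave upstream is
\begin{equation}\label{solution}
w(u,s)=-\frac1{2D}\int_{-\infty}^sd\tilde s\;\Sigma'\!\left(u+\frac{s^2-\tilde s^2}{4L}\right),
\end{equation}
as one verifies by substitution. For $\Sigma=\Sigma_0\cos\omega u$ it becomes a Fresnel integral,
\begin{equation}\label{fresnel}
w={\rm Re}\left[\frac{i\omega\Sigma_0}{2D}\,e^{-i\omega(u+s^2/4L)}\int_{-\infty}^sd\tilde s\;e^{i\omega\tilde s^2/4L}\right].
\end{equation}
For $s\ll-\varepsilon|L|$, an integration by parts gives $w\to\Sigma/\Delta$, which matches the forced solution. For $s\gg\varepsilon|L|$ the modulus of the integral tends to $\sqrt{4\pi|L|/\omega}$. A free scalar wave therefore leaves the layer, with amplitude
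\begin{equation}\label{amp}
A=\Sigma_0\sqrt{\frac{\pi\omega}{|\kappa|}}\,.
\end{equation}
This is of order $\Gamma/\varepsilon\sim D$, in agreement with \eqref{count}.

During each cycle $w$ reaches $+A$. By eq.~\eqref{det}, \emph{the scalar develops a gradient instability if}
\begin{equation}\label{criterion}
\boxed{\;\B\equiv4N\,\Sigma_0\sqrt{\frac{\pi\omega}{|\kappa|}}>1\;}
\end{equation}
up to relative corrections of order $\varepsilon$. The sign change takes place at finite $\mathbf X$, inside the region where the expansion holds.

Equation \eqref{criterion} is the leading term of a matched asymptotic expansion, and it is worth checking what happens at the next order. The first correction to $w$ obeys \eqref{transport} with a new source, built from $\mathcal R$ and from the next Taylor coefficients of the background. This source is smooth and grows at most linearly upstream, where its response is again the source divided by $\Delta$. The correction is thus $O(\varepsilon D)$ at finite $\mathbf X$. The non-oscillating part of $\mathcal R$ shifts $\partial_i\partial_j\hat\varphi$ by $O(\varepsilon^2D)$. For a wave train of finite duration $T>1/\omega$ this part can itself resonate, but the enhancement $\sqrt{|L|/T}$ is below $1/\varepsilon$, so it also contributes at most $O(\varepsilon D)$ to $w$.

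We add three remarks on the range of validity.
\begin{itemize}
\item A long wave train is not needed. The retardation in \eqref{solution} across the layer is of order $1/\omega$, so only a few cycles contribute. For a chirp with $\dot\omega\ll\omega^2$ one uses the instantaneous frequency.
\item An incoming resonant scalar wave cannot cancel the effect. It adds to \eqref{solution} a function of $u+s^2/4L$ on each ray. The complex amplitudes upstream and downstream still differ by a number of modulus $A$, so one of them has modulus at least $A/2$. Hence $\B>2$ is sufficient for any such wave.
\item If $\B\gg1$, the forced solution $\Sigma/\Delta$ already reaches $1/(4N)$ upstream, at $|s|\sim\B\varepsilon|L|$. The conclusion is unchanged as long as $\Gamma\ll D$.
\end{itemize}

\subsection{The resonance around a point mass}\label{sec:point}

Let us evaluate $\B$ on the background of Sec.~\ref{sec:static}, where $\G_0^{ij}=\G_\perp\delta^{ij}+(P+Q)\hat r^i\hat r^j$. On the resonant surface $(P+Q)\sin^2\theta=Q$. With $\chi$ the azimuthal angle, eqs.~\eqref{DeltaSigma} and \eqref{det} give
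\begin{equation}
\Sigma_0=\frac{\beta c_s^2}{4}\,Q\,|\cos2\chi|\,,\qquad
N=\frac{\cos^2\theta}{\G_r}+\frac{\sin^2\theta}{\G_\perp}-\frac1D=\frac{PQ}{D\,\G_r\G_\perp}>0\,.
\end{equation}
We take $\chi=0$. For circular polarisation all azimuths are equivalent.

To compute $\kappa$ we use $\G_0^{zi}\partial_i=\G_r\cos\theta\,\partial_r-\G_\perp r^{-1}\sin\theta\,\partial_\theta$, together with
\begin{equation}
r\frac{dP}{dr}=-(P+Q)\,,\qquad r\frac{d(P+Q)}{dr}=-\frac32\left(1+\frac1{q^2}\right)(P+Q)\,.
\end{equation}
Acting on \eqref{cone}, we find
\begin{equation}\label{kappapoint}
\kappa=\frac{\cos\theta}{r}\left\{\G_r\left[P+Q-\frac32\left(1+\frac1{q^2}\right)P\right]+2\,\G_\perp Q\right\}.
\end{equation}
This can vanish only at isolated radii, which we exclude. The criterion becomes
\begin{equation}\label{Bpoint}
\B=\mathcal C\,\frac{\beta}{q}\,\sqrt{\omega r}\,,\qquad
\mathcal C\equiv\frac{PQ^2}{D\,\G_\perp}\sqrt{\frac{\pi}{r|\kappa|}}\,,
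\end{equation}
where $\mathcal C$ depends only on $q$ and $c_s$. The factor $1/q$ is the Vainshtein suppression anticipated in \cite{CTVY}. The factor $\sqrt{\omega r}$ comes from the resonance.

In the deeply screened region,
\begin{equation}
(\G_\perp,D,P,Q)=\left(\tfrac14,\tfrac34,\tfrac12,\tfrac14\right)\G_r\,,\qquad
r|\kappa|=\frac{\G_r^2}{8}\sqrt{\frac23}\,,\qquad
\mathcal C=\frac{\sqrt{8\pi}}{6}\left(\frac32\right)^{1/4}\simeq0.92\,.
\end{equation}
Moreover, eqs.~\eqref{beta} and \eqref{q} give $\beta/q=\omega h\sqrt{r^3/(8G_NM)}$. All the dark-energy parameters cancel, and
\begin{equation}\label{rc}
\boxed{\;\B=\left(\frac r{r_c}\right)^2\,,\qquad r_c\simeq1.75\left(\frac{G_NM}{h^2\omega^3}\right)^{1/4}\;}
\end{equation}
The resonant cone is unstable for $r>r_c$. A theory escapes only if its screened region ends before $r_c$.

To make this quantitative, we require that at $r_c$
\begin{equation}\label{deep}
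q\geq10\,,\qquad \G_r\geq10\,.
\end{equation}
On the boundary of this domain, eq.~\eqref{Bpoint} gives $\mathcal C\simeq0.92$ for $c_s=1$, $1.15$ for $c_s\gg1$ and $0.43$ for $c_s\ll1$. The asymptotic value is thus adequate there to about a factor of two. For $c_s\simeq1$, setting $q=10$, i.e.~$r=r_V/99^{1/3}$, we obtain the sufficient condition
\begin{equation}\label{newbeta}
\beta>\frac{23}{\sqrt{\omega r_V}}\,,
\end{equation}
which replaces $\beta>1$.

This does not conflict with the stability theorem of \cite{NR}, which assumes that $\G^\mu{}_\nu$ can be diagonalised by a Lorentz transformation. In the deeply screened limit, its eigenvalues at $w=1/(4N)$ are $\G_r$ times $0$, $1/4$ and $1\pm i\sqrt3/4$. The assumption fails, as it does for the solutions of \cite{CTVY}.

\section{Phenomenological consequences}\label{sec:pheno}

Since $\G_r\simeq|\aB|(\alpha H)^{-1}\sqrt{32G_NM/r^3}$, eqs.~\eqref{rc} and \eqref{deep} imply an instability for
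\begin{equation}\label{bound}
\frac{|\aB|}{\alpha\,\max(1,c_s^2)}\gtrsim4.1\,H\,(G_NM)^{-1/8}\,h^{-3/4}\,\omega^{-9/8}\,.
\end{equation}
For larger $|\aB|$ the radius $r_c$ stays fixed and the deep-screening approximation improves. The instability therefore persists above the threshold.

To compare with \cite{CTVY} we adopt its normalisation $\alpha c_s^2=1/2$ and its waveform,
\begin{equation}
h=\frac4d\,(G_NM_c)^{5/3}(\pi f)^{2/3}\,,\qquad \omega=2\pi f\,,\qquad \pi f\leq\pi f_{\rm ISCO}=\frac{0.034}{G_NM_c}\,.
\end{equation}
Here $M_c$ is the chirp mass, $d$ is the distance to the binary, and ISCO stands for the innermost stable circular orbit. We set $H=2.2\times10^{-18}\,{\rm s}^{-1}$, which gives $r_V\simeq490\,{\rm pc}\,|\aB|^{2/3}(M/M_\odot)^{1/3}$. The thresholds are listed in Tab.~\ref{tab}.\footnote{We assume that no large scalar wave accompanies the GW through empty space. There the forced solution is $w=\Gamma_{ij}^2/[2(c_s^2-1)]$, which is small if $|c_s^2-1|\gg\beta^2$. Numbers quoted for $c_s\simeq1$ refer to speeds outside this narrow window. Inside it, Ref.~\cite{CTVY} finds that $\G^{00}$ already changes sign in empty space.} In every row $(\omega r_c)^{-1/2}<2\times10^{-3}$, so the expansion of Sec.~\ref{sec:layer} is accurate.

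\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Event & $h$ & $\omega\ [{\rm s}^{-1}]$ & $M/M_\odot$ & $r_c$ & $|\aB|$ at $\beta=1$ & $|\aB|$, eq.~\eqref{bound}\\
\hline
$28M_\odot$, 30 Hz, 1 Mpc & $3.0\times10^{-19}$ & $190$ & $1$ & $0.029$ pc & $1\times10^{-2}$ & $5\times10^{-6}$\\
$28M_\odot$, ISCO, 10 Mpc & $5.6\times10^{-20}$ & $490$ & $1$ & $0.032$ pc & $2\times10^{-2}$ & $5\times10^{-6}$\\
$10^8M_\odot$, ISCO, 10 Mpc & $2.0\times10^{-13}$ & $1.4\times10^{-4}$ & $10^5$ & $25$ pc & $2\times10^{-2}$ & $4\times10^{-4}$\\
$28M_\odot$, ISCO, 10 kpc & $5.6\times10^{-17}$ & $490$ & $1$ & $210$ AU & $2\times10^{-5}$ & $3\times10^{-8}$\\
GW150914 at the Sun & $1\times10^{-21}$ & $940$ & $1$ & $0.15$ pc & $0.6$ & $5\times10^{-5}$\\
\hline
\end{tabular}
\caption{Thresholds on $|\aB|$ for $\alpha c_s^2=1/2$. The first column gives the chirp mass, frequency and distance of the binary, and $M$ is the screened mass. The last column is for $c_s\gtrsim1$ and must be divided by $c_s^2$ for $c_s<1$.}
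\label{tab}
\end{table}

The first row is the stellar-mass event used in \cite{CTVY}, and its threshold drops by a factor of about $2000$. The second row refers to a scale on which the Universe is roughly homogeneous. The measured black-hole merger rate exceeds $10\,{\rm Gpc}^{-3}{\rm yr}^{-1}$ \cite{GWTC}, which corresponds on average to at least $4\times10^4$ events per Gyr within 10 Mpc. Lighter binaries only lower the threshold, which at the ISCO scales as $M_c^{3/8}$. We conclude that for $|\aB|\gtrsim5\times10^{-6}$ the instability has been triggered around isolated solar-mass stars throughout the Universe.

By isolated we mean that the star dominates the scalar field out to $r_c$. One solar mass within $0.03$ pc is a mean density of order $10^4M_\odot\,{\rm pc}^{-3}$, compared with about $0.1M_\odot\,{\rm pc}^{-3}$ in the solar neighbourhood, so this is the typical situation. A small external field displaces a simple zero of $\Delta$ without removing it.

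The fourth row applies to the Sun. With about $10^{-2}$ galaxies like ours per ${\rm Mpc}^3$, the same rate gives of order $10^3$ Galactic mergers per Gyr. The solar screening profile has then been destabilised, at a few hundred AU, if $|\aB|\gtrsim3\times10^{-8}$.

The last row needs no assumption on populations. It uses the peak strain of GW150914, observed at about 150 Hz \cite{GW150914}. Since the frequency changes quickly near the peak, this row is accurate only up to a factor of order one.

We must also check that the waves lie within the range of the effective theory, whose cut-off may be close to the LIGO band \cite{rainbows}. For $c_s\simeq1$ the strong-coupling scale in empty space is $|\Lambda_{\rm B}|\simeq185\,|\aB|^{-1/3}\,{\rm s}^{-1}$. At the thresholds it exceeds $\omega$ by a factor between 20 and 120 in rows one, two and four, and by a factor of 5 for GW150914. Screening raises it to $\sqrt{\G_r}\,|\Lambda_{\rm B}|$ \cite{NR}, which at fixed $r$ grows as $|\aB|^{1/6}$.

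New physics could still enter at lower frequencies, and the third row addresses this. It uses massive black holes, for which Ref.~\cite{CTVY} quotes 5 to 50 mergers with $10^7<M_c/M_\odot<10^8$ within 10 Mpc since $z=1$. The screened body is a compact globular cluster. The wavelength is about $10^{10}$ km, as in that paper, and the threshold is fifty times lower than before.

The meaning of these bounds differs in one respect from that of \cite{CTVY}. The condition $\beta>1$ makes every point crossed by the wave unstable. We have shown that hyperbolicity is lost on a conical layer around each screened body, with an axis that changes from event to event. We do not follow the solution further, since its evolution depends on the UV completion. In particular, we make no claim about the empty space between the bodies, and we predict no change in the GW signal. What fails is the screened solution, on which these theories rely to pass local tests of gravity.

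\section{Beyond Horndeski: $\tilde m_4^2$-operator}\label{sec:bh}

If $\aB\neq0$, the same resonance sharpens the limit on $\aH\equiv2\tilde m_4^2/\MP^2$. We use the Lagrangian in Sec.~6 of \cite{CTVY} and take $\alpha$ and $c_s$ of order one. The new operator adds a vertex $\ddot\gamma_{ij}\partial_i\pi\partial_j\pi$, which amounts to a further contribution to $\Gamma_{ij}$ with
\begin{equation}
\beta_{\rm H}=\frac{|\aH|}{\alpha c_s^2}\left(\frac\omega H\right)^2h\,.
\end{equation}
It is a quarter of a cycle out of phase with \eqref{beta}, so the two cannot cancel.

The self-interactions proportional to $\aH$ are smaller than those in \eqref{Lag} by factors $\aH/\aB$ and $\G_r\aH/\aB^2$. The new $\gamma\gamma\pi$ vertex adds to $\mathcal R$ a second-order term of size $\beta\beta_{\rm H}$. When these are negligible, Sec.~\ref{sec:stab} applies with $\beta\to(\beta^2+\beta_{\rm H}^2)^{1/2}$.

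For the first event of Tab.~\ref{tab}, $\beta_{\rm H}\simeq4\times10^{21}|\aH|$. Equation \eqref{newbeta} then gives an instability for
\begin{equation}
|\aH|\gtrsim2\times10^{-24}\left(\frac{10^{-9}}{|\aB|}\right)^{1/3},\qquad 10^{-9}\lesssim|\aB|\lesssim10^{-6}\,.
\end{equation}
At this threshold the neglected ratios are at most of order $10^{-5}$. The result is two to three orders of magnitude below the value $2\times10^{-22}$ that $\beta_{\rm H}=1$ gives for the same event.

\section{Conclusions and prospects}\label{sec:con}

We have studied a GW crossing the screened field of a massive body. The anisotropy of that field provides both a linear coupling between the GW and the scalar and a surface on which they are phase matched. The resulting scalar wave changes the signature of the kinetic matrix while its own equation is still linear. This gives the general criterion \eqref{criterion} and, for a point mass, the radius \eqref{rc}.

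Compared with \cite{CTVY}, the instability is present inside screened regions, extends to superluminal sound speeds and requires much weaker waves. For $c_s$ of order one, the same populations of binaries lower the threshold on $|\aB|$ from $10^{-2}$ to $5\times10^{-6}$, or to $4\times10^{-4}$ if only wavelengths of $10^{10}$ km are trusted. The improvement weakens as $c_s^2$ for small sound speeds. It also needs a resonant surface, which some other choices of $\tilde m_3^3$ can avoid (App.~\ref{app:eta}). In those cases the bound of \cite{CTVY} remains the relevant one.

Two extensions seem worthwhile. The conversion should be stronger where $\kappa=0$, and the outgoing waves may be focused at caustics; both would lower the threshold further. It would also be interesting to follow the unstable layer in a well-posed completion of the theory.

\appendix

\section{Deviation from cubic Galileon}\label{app:eta}

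For $\tilde m_3^3=-m_3^3(1+\eta)$, the left-hand side of \eqref{eom} acquires the term $2\eta[(\partial_i\dot\varphi)^2-\ddot\varphi\,\nabla^2\varphi]$; see App.~A of \cite{CTVY}. Static solutions, $\G_0^{ij}$ and $\Sigma$ are unchanged, while
\begin{equation}
D=1+(4+2\eta)\nabla^2\hat\varphi\,.
\end{equation}
The new self-interaction of $\psi$ is $2\eta(a_ia_i-w\,b_{kk})$, which is of order $\varepsilon^2D^2$. Hence eqs.~\eqref{transport}--\eqref{amp} hold with the new $D$.

At leading order the kinetic matrix is
\begin{equation}
\G^{\mu\nu}=\G_0^{\mu\nu}-(4+2\eta)\,w\,n^\mu n^\nu-2\eta\,w\,(\delta^\mu_x\delta^\nu_x+\delta^\mu_y\delta^\nu_y)\,.
\end{equation}
Consider a resonant point of a spherical background, with $\hat r$ in the $x$--$z$ plane, and let $v_x\equiv\G_0^{xz}/D\neq0$. With respect to $\G$, the covector $n_\mu$ is null and the covectors $dy$ and $dx-v_x\,dt$ are orthogonal to it. The signature $(-,+,+,+)$ requires both to have positive norm:
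\begin{equation}
\G_\perp-2\eta\,w>0\,,\qquad \G_0^{xx}-Dv_x^2-\left[(4+2\eta)v_x^2+2\eta\right]w>0\,.
\end{equation}
For $\eta=0$ the second condition is $4Nw<1$. The two coefficients of $w$ never vanish together, and $w$ takes both signs. One of the conditions therefore fails when $A$ is of order $D$, and the threshold has the same scaling as in the main text.

It remains to see when a resonant surface exists, i.e.~when $\G_\perp<D<\G_r$. In the deeply screened region $D=\frac34(1+\eta/2)\,\G_r$, so it exists for every $c_s$ if
\begin{equation}
-\tfrac43<\eta<\tfrac23\,.
\end{equation}
For $\eta>2/3$ both sound speeds are subluminal near the mass, and continuity forces a resonance at intermediate radii if $c_s>1$. For $-2<\eta<-4/3$ both are superluminal, and the same holds if $c_s<1$. In the remaining cases our argument does not guarantee a resonance.

\section{Corrections to the scalar equation}\label{app:corr}

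The resonance requires $\Delta/D$ to be of order $\varepsilon$, so we check that the terms omitted from \eqref{Lag} do not spoil it. Once the Einstein equations are used, the covariant equation for $\phi=t+\pi$ contains no curvature \cite{KGB,DFL}. It is quadratic in $\nabla_\mu\nabla_\nu\phi$ and linear in the matter stress tensor, with coefficients that depend on $\phi$ and $\nabla_\mu\phi$. The GW thus enters with at most one derivative. Its leading effect is through $\nabla_i\nabla_j\phi\simeq\partial_i\partial_j\pi-\dot\gamma_{ij}/2$, which is the combination in \eqref{eom}. We assume, as usual, that the coefficients change by order one only when $\delta g^{00}$ does.

Some corrections vary slowly, on the scale $r$. They are controlled by the potential $G_NM/r$, the gradient $|\nabla\pi|\sim\sqrt{G_NM/r}$, the wavefront curvature $r/d$ and the velocity of the body, of order $10^{-3}$. We work in the rest frame of the body and take $u$ to be the exact phase of the GW. These terms then displace the zero of $\Delta$ and change $\kappa$, $N$ and $\Sigma$ by small relative amounts. Since the zero is simple, they need only be small compared with one, not with $\varepsilon$.

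Other corrections oscillate with the wave and could detune it. Let $\Omega\equiv\sqrt{G_NM/r^3}$. At threshold $w\sim D$, which means that the oscillating part of $\pi$ has second derivatives of order $\Omega$. Its first derivatives are of order
\begin{equation}
\frac\Omega\omega\sim\varepsilon^2\sqrt{\frac{G_NM}r}\,,
\end{equation}
and $h$ is smaller by a further factor $\varepsilon$. Both are far below the width $\varepsilon$ of the resonance.

Finally, the scalar wave carries a flux of order $\G_r\Lambda_{\rm B}^6A^2/\omega^2$. Using \eqref{amp} and dividing by the GW flux $\MP^2\omega^2h^2$, the converted fraction is of order
\begin{equation}
|\aB|\,\frac H\omega\,\sqrt{\frac{G_NM}r}\,.
\end{equation}
This is below $10^{-20}$ at all the thresholds of Tab.~\ref{tab}, so the GW can be treated as a fixed background.

\end{document}
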